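\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bE{\mathbb{E}}
\newcommand\bF{\mathbb{F}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\bN{\mathbb{N}}
\newcommand\bP{\mathbb{P}}
\newcommand\bR{\mathbb{R}}
\newcommand\cB{\mathcal{B}}
\newcommand\cH{\mathcal{H}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\rd{\mathrm{d}}
\newcommand\re{\mathrm{e}}
\newcommand\bpi{\boldsymbol{\pi}}
\newcommand\lsd{\lambda_{\mathrm{s.d.}}}
\newcommand\lbu{\lambda_{\mathrm{b.}}}
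\newcommand\lsm{\lambda_{\mathrm{s.m.}}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of global solvability for SRDAEs]
{A short proof of global Sobolev solvability for nonlocal stochastic reaction-diffusion-advection equations with colored noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Choi, Han and Park on global existence, uniqueness, and Sobolev and H\"older regularity for stochastic reaction-diffusion-advection equations with the generator of a subordinate Brownian motion and spatially homogeneous colored noise. Explosion is excluded by one application of Duhamel's formula, after adding and subtracting a damping term adapted to the truncation level. The proof uses neither $H^\infty$-calculus nor maximal regularity, and it needs only the ordinary reinforced Dalang condition. It also allows larger growth exponents.
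\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main results}

\subsection{Goal and Settings}
This paper concerns the stochastic reaction-diffusion-advection equation (SRDAE)
\begin{equation}\label{spde}
\partial_tu=\phi(\Delta)u+\zeta F(u)+\vec b\cdot\nabla_x(B(u))+\xi\varphi(u)\dot W
\quad\text{on }(0,\infty)\times\bR^d,\qquad u(0)=u_0 .
\end{equation}
Its ingredients are as follows.
\begin{itemize}
\item $\phi(\Delta)$ is the Fourier multiplier with symbol $-\phi(|z|^2)$. Here $\phi:(0,\infty)\to[0,\infty)$ is a \emph{Bernstein function}: it is smooth and $(-1)^n\phi^{(n)}\le0$ for $n\ge1$.
\item $\dot W$ is a Gaussian noise, white in time, with spatial correlation $\pi$.
\item The reaction $F$ is dissipative. The flux $B$ and the noise coefficient $\varphi$ may grow superlinearly.
\end{itemize}
J.-H. Choi, B.-S. Han and D. Park \cite{CHP} proved that \eqref{spde} has a unique global nonnegative solution in mixed norm Sobolev spaces, and that this solution is H\"older continuous. Our goal is a simpler proof of their theorem over its whole range of parameters.

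We work on a complete probability space $(\Omega,\bF,\bP)$ with a filtration $(\bF_t)$ satisfying the usual conditions and predictable $\sigma$-field $\cP$. We write $\cS$ for the real Schwartz class, $\hat h(z)=\int\re^{-\mathrm ix\cdot z}h(x)\,\rd x$ and $\tilde h(x)=h(-x)$. The symbol $\|\cdot\|_p$ denotes the $L_p(\bR^d)$-norm of a function with values in $\bR$, $\bR^d$ or $\ell_2$.

\begin{defn}[The noise]
Let $\pi$ be a nonnegative and nonnegative definite tempered measure on $\bR^d$. Its \emph{spectral measure} is the nonnegative tempered measure $\nu$ such that $\int h\,\rd\pi=\int\hat h\,\rd\nu$ for $h\in\cS$. Choose an orthonormal basis $(e_k)\subset\cS$ of the Hilbert space obtained from $\cS$ and the form $\int h_1*\tilde h_2\,\rd\pi$. Put $\pi^k:=\pi*e_k$ and $\bpi:=(\pi^1,\pi^2,\dots)$. Then
$$
W(\rd t,\rd x)=\pi^k(x)\,\rd x\,\rd w^k_t,
$$
where the $w^k$ are independent $(\bF_t)$-Wiener processes and a repeated index $k$ is summed.
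\end{defn}

Each $\pi^k$ is bounded, since $\hat e_k\in L_1(\nu)$. Parseval's identity reads
\begin{equation}\label{parseval}
\sum_k(h,\pi^k)^2=\int h*\tilde h\,\rd\pi=\int|\hat h|^2\,\rd\nu,\qquad h\in\cS .
\end{equation}

\begin{defn}
For $p\in(1,\infty)$ and $s\in\bR$, the spaces $H_p^{\phi,s}$ and $H_p^{\phi,s}(\ell_2)$ consist of the scalar and the $\ell_2$-valued distributions $h$ with finite norm $\|(1-\phi(\Delta))^{s/2}h\|_p$. For a bounded stopping time $\tau$, set
\begin{align*}
\bH^{\phi,s}_{p,q}(\tau)&:=L_q\big(\{(\omega,t):0<t\le\tau(\omega)\},\cP,\bP\times\rd t;H^{\phi,s}_p\big),\\
U^{\phi,s}_{p,q}&:=L_q\big(\Omega,\bF_0;(H_p^{\phi,s},H_p^{\phi,s-2})_{1/q,q}\big),
\end{align*}
and define $\bH^{\phi,s}_{p,q}(\tau,\ell_2)$ likewise. For $s=0$ we write $\bL_{p,q}(\tau)$ and denote the norm by $\|\cdot\|_{p,q}$.
\end{defn}

\subsection{Background}
We group earlier work by the nonlinear terms that it allows.

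\emph{Case 1: Superlinear noise alone}
$$
\partial_tu=\mathcal Lu+|u|^{1+\lsm}\dot W .
$$
For the heat equation on an interval with space-time white noise, C. Mueller showed that solutions are global if $\lsm<1/2$ \cite{Mu91} and can explode if $\lsm>1/2$ \cite{Mu00}. M. Salins \cite{Sa25} excluded explosion at $\lsm=1/2$, and M. Salins and Y. Zhang \cite{SZ} treated bounded domains of any dimension. N.V. Krylov \cite[Section 8.4]{Kr99} obtained the subcritical result on the line from his $L_p$-theory. This approach was extended to fractional Laplacians in \cite{Han} and to colored noise in \cite{CH}. The non-explosion results all rest on a bound for the total mass.

\emph{Case 2: Superlinear noise and dissipation}
$$
\partial_tu=\mathcal Lu-|u|^{\lsd}u+|u|^{1+\lsm}\dot W .
$$
M. Salins \cite{Sa22} showed on bounded domains that $\lsm$ may be large when $\lsd$ is large. His proof follows the successive times at which the supremum norm triples or falls to a third. B.-S. Han and J. Yi \cite{HY} developed an $L_p$-theory on $\bR^d$ for this case.

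\emph{Case 3: Equations with advection}
$$
\partial_tu=\mathcal Lu+F(u)+\vec b\cdot\nabla_x(B(u))+\varphi(u)\dot W .
$$
Equations of Burgers type with at most linearly growing $\varphi$ were studied in \cite{Gy,GN}. A. Agresti, F. Germ and M. Veraar \cite{AGV} recently built a local theory in critical spaces for second-order systems on bounded domains. The global result of \cite{CHP} combines all three nonlinearities with a nonlocal generator.

To our knowledge, the proof in \cite{CHP} is the only earlier proof of that result. It has four main components.
\begin{enumerate}
\item \textbf{Linear theory}: bounded $H^\infty$-calculus, deterministic maximal regularity, and the stochastic maximal regularity theorem of \cite{NVW12}.
\item \textbf{Nonnegativity}: a maximum principle based on the Dirichlet form of $\phi(\Delta)$.
\item \textbf{Noise}: a strongly reinforced Dalang condition, analyzed through convolutions of powers of Bessel kernels.
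\item \textbf{Non-explosion}: comparison with an auxiliary equation, mixed norm interpolation against the mass and the integrated dissipation, and an absorption argument.
\end{enumerate}
Section \ref{sec:strategy} describes what takes the place of each.

\subsection{Conditions on spatially homogeneous colored noise}
Let $\delta\in(0,1]$ (written $\delta_0$ in \cite{CHP}), $\gamma\in(0,1)$ and $1\le r<d/(d-\delta(1-\gamma))$. Then
$$
a_r:=d-r\big(d-\delta(1-\gamma)\big)>0 .
$$
The hypothesis on the noise in \cite{CHP} is the following.

\begin{assumption}[$\delta,\gamma,r$]\label{ass:noise}
If $a_r<d/2$, then $\int_{|x|<1}|x|^{2a_r-d}\pi(\rd x)<\infty$. If $a_r=d/2$, then $\int_{|x|<1}\log(1/|x|)\,\pi(\rd x)<\infty$. If $a_r>d/2$, nothing is required.
\end{assumption}

We use it only through the ordinary reinforced Dalang condition
\begin{equation}\label{dalang}
\int_{\bR^d}(1+|z|^2)^{-\delta(1-\eta)}\,\nu(\rd z)<\infty .
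\end{equation}

\begin{prop}\label{prop:noise}
Assumption \ref{ass:noise} $(\delta,\gamma,r)$ implies \eqref{dalang} with
$$
\eta:=\gamma+\frac d{2\delta}\Big(1-\frac1r\Big)\in[\gamma,1).
$$
\end{prop}

\begin{proof}
For $a>0$ let $R_{2a}$ be the kernel of $(1-\Delta)^{-a}$. It is a mixture of Gaussians, so Tonelli's theorem gives
$$
J(a):=\int(1+|z|^2)^{-a}\nu(\rd z)=\int R_{2a}\,\rd\pi .
$$
By \cite[Proposition 1.2.5]{GrM}, $R_{2a}$ decays exponentially, and near the origin it is $O(|x|^{2a-d})$, $O(\log(1/|x|))$ or $O(1)$ according as $a<d/2$, $a=d/2$ or $a>d/2$. Hence $J(a_r)<\infty$, and $J(a)<\infty$ for every $a>d/2$. Now
$$
\delta(1-\eta)=\frac1r\,a_r+\Big(1-\frac1r\Big)\frac d2 .
$$
This number is positive. It is at least $a_r$ if $a_r\le d/2$, and it exceeds $d/2$ otherwise. Since $J$ is nonincreasing, $J(\delta(1-\eta))<\infty$.
\end{proof}

\subsection{Main results}
The solution spaces are those of \cite{CHP}.

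\begin{defn}
Let $\tau$ be a bounded stopping time. A process $u\in\bH^{\phi,\gamma}_{p,q}(\tau)$ belongs to $\cH^{\phi,\gamma}_{p,q}(\tau)$ if there are $u_0\in U^{\phi,\gamma}_{p,q}$, $f\in\bH^{\phi,\gamma-2}_{p,q}(\tau)$ and $g\in\bH^{\phi,\gamma-1}_{p,q}(\tau,\ell_2)$ such that, for each $h\in\cS$, almost surely
$$
(u(t),h)=(u_0,h)+\int_0^t(f(s),h)\,\rd s+\int_0^t(g^k(s),h)\,\rd w^k_s,\qquad t\le\tau .
$$
We then write $\rd u=f\,\rd t+g^k\rd w^k_t$. We write $u\in\cH^{\phi,\gamma}_{p,q,loc}$ if $u\in\cH^{\phi,\gamma}_{p,q}(\tau_n)$ for some bounded stopping times $\tau_n\uparrow\infty$. Such a process \emph{solves} \eqref{spde} if $f$ is the drift of \eqref{spde} and $g=\xi\varphi(u)\bpi$.
\end{defn}

\begin{assumption}[$\delta$]\label{ass:phi}
There is $c_0>0$ such that $\phi(\lambda')/\phi(\lambda)\ge c_0(\lambda'/\lambda)^\delta$ for $0<\lambda\le\lambda'$.
\end{assumption}

\begin{assumption}\label{ass:nl}
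The functions $F,B,\varphi$ of $(\omega,t,x,u)$ are $\cP\times\cB(\bR^d)\times\cB(\bR)$-measurable. Uniformly in $(\omega,t,x)$, they are Lipschitz in $u$ on each interval $[0,m]$. Moreover $F(0)=0$, and there are $c_1,c_2>0$ and $\lsd,\lbu,\lsm\ge0$ such that for $u\ge0$
$$
F(u)\le-c_1u^{1+\lsd},\qquad |B(u)|\le c_2(u+u^{1+\lbu}),\qquad|\varphi(u)|\le c_2(u+u^{1+\lsm}).
$$
\end{assumption}

\begin{assumption}[$\delta,\gamma$]\label{ass:coeff}
The coefficients $\zeta,\xi,\vec b$ are $\cP\times\cB(\bR^d)$-measurable and bounded, $\vec b$ is bounded in $C^2(\bR^d)$, and $\inf\zeta>0$. Each $b^i$ is independent of $x^i$. If $\delta(2-\gamma)\le1$, then $\vec b\equiv0$.
\end{assumption}

In particular $\vec b\cdot\nabla_x(B(u))=\dv(\vec bB(u))$.

\begin{rem}
The condition $F(0)=0$ is tacit in \cite{CHP}, where the displayed hypothesis gives only $F(0)\le0$. It costs no generality, because the conclusion for $u_0=0$ forces it. Indeed, the computation in Section \ref{sec:mass}, stopped when $\|u\|_\infty$ reaches $m$, uses only the sign of $F$. It shows that a nonnegative solution starting from $0$ vanishes, and the equation then says that $\zeta F(0)=0$ almost everywhere.
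\end{rem}

Here is the main theorem of \cite{CHP}.

\begin{thm}\label{main}
Let $p,q\in(2,\infty)$, $\delta\in(0,1]$, $\gamma\in(0,1)$ and $1\le r<\min\big(\frac p2,\frac d{d-\delta(1-\gamma)}\big)$. Let Assumptions \ref{ass:noise}, \ref{ass:phi}, \ref{ass:nl} and \ref{ass:coeff} hold, together with
\begin{gather}
0<\lbu+\frac{d+1-\delta(2-\gamma)}d-\frac1p-\frac{\lsd}{p\vee q}<1,\label{old:b}\\
0<\lsm+\frac1{2r}+\frac12-\frac1p-\frac{\lsd}{p\vee q}<1,\label{old:sm}\\
\frac2q+\frac d{\delta p}<\gamma.\label{pq}
\end{gather}
\begin{enumerate}[(i)]
\item For each nonnegative $u_0\in U^{\phi,\gamma}_{p,q}\cap L_1(\Omega\times\bR^d)$, equation \eqref{spde} has exactly one nonnegative solution $u\in\cH^{\phi,\gamma}_{p,q,loc}$.
\item Let $\frac1q\le\alpha<\beta\le\frac\gamma2-\frac d{2\delta p}$, and put $\varpi_\beta(\ell):=\phi(\ell^{-2})^{\beta-\gamma/2}\ell^{-d/p}$. For each bounded stopping time $\tau$, almost surely $u$ is bounded and continuous on $[0,\tau]\times\bR^d$, and on this set
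\begin{equation}\label{holder}
|u(t,x)-u(s,y)|\le C(\omega)\big(|t-s|^{\alpha-1/q}+\varpi_\beta(|x-y|)\big)
\end{equation}
with $C(\omega)<\infty$. Each term on the right is read as $0$ when its argument is $0$, also for $\alpha=1/q$.
\end{enumerate}
\end{thm}

We deduce it from a stronger statement, whose growth conditions do not involve $p$, $q$, $\gamma$ or $r$.

\begin{thm}\label{general}
Let $p,q\in(2,\infty)$, $\delta\in(0,1]$ and $0<\gamma\le\eta<1$. Let \eqref{dalang}, \eqref{pq} and Assumptions \ref{ass:phi}, \ref{ass:nl} and \ref{ass:coeff} hold. Put
$$
\kappa:=\max\Big(\frac{2\delta}d,\ \lsd\Big),
$$
and suppose that
\begin{equation}\label{new}
\lsm<\frac{\kappa\eta}2\qquad\text{and, unless }\vec b\equiv0,\qquad\lbu<\kappa\Big(1-\frac1{2\delta}\Big).
\end{equation}
Then both conclusions of Theorem \ref{main} hold.
\end{thm}

We compare \eqref{new} with earlier conditions when $\phi(\lambda)=\lambda$ and $\delta=1$.

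\emph{1. Comparison with \cite{CHP}.} Take $d=1$, space-time white noise, $p=q=16$, $\gamma=1/4$ and $\lsd=4$. Assumption \ref{ass:noise} forces $r<2$, so Theorem \ref{main} requires $\lsm<9/16$ and $\lbu<17/16$. Since \eqref{dalang} holds for all $\eta<1/2$, Theorem \ref{general} allows $\lsm<1$ and $\lbu<2$.

\emph{2. Comparison with \cite{Mu91,Sa22}.} For $d=1$ and space-time white noise, we obtain the range $\lsm<\max(1/2,\lsd/4)$. The two entries are the thresholds found by Mueller and by Salins on bounded intervals. We do not treat the critical case of \cite{Sa25}.

\subsection{Strategy and Organization}\label{sec:strategy}
We truncate the nonlinearities at height $m$ and show that the solution is unlikely to reach that height. Add and subtract $\mu u$ in the equation, and apply Duhamel's formula with the damped semigroup $\re^{-\mu t}\re^{t\phi(\Delta)}$. Apart from the initial datum, three terms appear.
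\begin{itemize}
\item The term containing $\mu u+\zeta F(u)$ is at most $m/4$ if $\mu$ is a small multiple of $m^\kappa$. This follows from dissipation if $\kappa=\lsd$, and from the mass bound if $\kappa=2\delta/d$.
\item The advection term is $O(m^{1+\lbu}\mu^{-1+1/(2\delta)})$.
\item The noise term is $O(m^{1+\lsm}\mu^{-\theta})$ in mean, for every $\theta<\eta/2$.
\end{itemize}
Under \eqref{new} the last two terms are $o(m)$. This argument replaces components (3) and (4) above.

Component (1) reduces to Young's inequality. The reason is that \eqref{dalang} makes the norm of the map $\sigma\mapsto\re^{t\phi(\Delta)}(\sigma\bpi)$, from $L_p$ to $H^{\phi,\gamma}_p(\ell_2)$, square integrable near $t=0$. For component (2), we approximate the divergence by upwind differences. Every term in It\^o's formula for $\|u^-\|_p^p$ is then zero or nonpositive.

Several ideas are borrowed.
\begin{itemize}
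\item Truncation combined with a mass supermartingale is the method of \cite{Mu91,Kr99}. Our test function for the mass is a variant of the one in \cite[Section 3.4]{CHP}.
\item Lemma \ref{lem:noise} is the computation of \cite[Lemma 3]{FS} and \cite[Lemma 4.4]{CH}, applied to other kernels. Lemma \ref{lem:time} shortens the increment argument of \cite[Section 7]{Kr99} and \cite[Section 3.3]{CHP}.
\item Applying It\^o's formula to the negative part of a regularized solution is standard \cite{Kr07,MS,CHP}. Upwind differences go back to \cite{CIR}.
\item Large damping constants are a familiar way to make stochastic convolutions small; see for example \cite{CF}. The time scale $m^{-\lsd}$ at height $m$ underlies \cite{Sa22,MW}.
\end{itemize}
We use no result of \cite{CHP}. Section \ref{sec:prelim} lists the standard facts that we need and proves the linear estimates. Section \ref{sec:proof} proves Theorems \ref{main} and \ref{general}.

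\section{Preliminaries}\label{sec:prelim}

Assumption \ref{ass:phi} is in force from now on. It implies $\phi(0+)=0$ and $\phi(\infty)=\infty$. For a parameter $\mu\ge1$ put
$$
A:=\mu-\phi(\Delta),\qquad Q_t:=\re^{t\phi(\Delta)},\qquad P_t:=\re^{-tA}=\re^{-\mu t}Q_t .
$$
For fixed $\mu$, the expression $\|A^{s/2}\cdot\|_p$ is an equivalent norm on $H_p^{\phi,s}$. \emph{Constants denoted by $N$ or $c$ never depend on $\mu$.} Treating $\lambda\le1$ and $\lambda\ge1$ separately, we get
\begin{equation}\label{symbol}
\mu+\phi(\lambda)\ge\mu/2+c\lambda^\delta,\qquad\lambda>0 .
\end{equation}
Throughout, $\tau\le T$ is a stopping time, and integrands are extended by zero after $\tau$. For a family of operators $K_t$ we write
$$
(K*f)(t):=\int_0^tK_{t-s}f(s)\,\rd s,\qquad(K\diamond g)(t):=\int_0^tK_{t-s}g^k(s)\,\rd w_s^k .
$$

\subsection{Standard facts}
\begin{enumerate}[(F1)]
\item \emph{Subordination} \cite[Chapters 1 and 3]{SSV}. For $t,\theta>0$, each of the functions $\psi=\re^{-t(\mu+\phi)}$ and $\psi=(\mu+\phi)^{-\theta}$ has the form
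\begin{equation}\label{mixture}
\psi(\lambda)=\int_{(0,\infty)}\re^{-\lambda v}\rho(\rd v)
\end{equation}
with a finite measure $\rho\ge0$. The multiplier with symbol $\psi(|z|^2)$ is therefore $M_\psi=\int\re^{v\Delta}\rho(\rd v)$. In particular, $Q_t$ is convolution with an even probability density, and $\|A^{-\theta}\|_{p\to p}\le\mu^{-\theta}$.

\item \emph{Analyticity}. Let $1<p<\infty$. A symmetric Markov semigroup is bounded analytic on $L_p$ \cite[Chapter III]{St}, so $\|\phi(\Delta)Q_t\|_{p\to p}\le N/t$. For $\theta\in[0,1]$, the moment inequality $\|A^\theta h\|_p\le N\|Ah\|_p^\theta\|h\|_p^{1-\theta}$ holds with an absolute constant, because the $P_t$ are contractions \cite[Section 2.6]{Pa}. Bounded operators on $L_p$ act on $L_p(\ell_2)$ with the same norm \cite[Theorem 5.5.1]{GrC}.

\item \emph{Initial data}. If $u_0\in U^{\phi,\gamma}_{p,q}$, then $t\mapsto Q_tu_0$ belongs to $\bH^{\phi,\gamma}_{p,q}(T)$. This is the description of real interpolation spaces by analytic semigroups \cite[Section 1.14.5]{Tr}.

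\item \emph{Stochastic calculus in $L_p$}. For $p,q\in[2,\infty)$ and predictable $g$,
$$
\bE\Big\|\int_0^tg^k\,\rd w_s^k\Big\|_p^q\le N\,\bE\Big(\int_0^t\|g(s)\|_p^2\,\rd s\Big)^{q/2};
$$
see \cite[Section 3]{NVW07}. It\^o's formula holds for $C^2$ functions on $L_p$ whose derivatives are bounded on bounded sets \cite[Theorem 2.4]{BNVW}.

\item \emph{Morrey's inequality} \cite{GRR,Si}. Let $I$ be a compact interval, $V$ a Banach space, $1/q<\alpha<1$ and $v\in L_q(I;V)$. After a change of $v$ on a null set,
$$
[v]^q_{C^{\alpha-1/q}(I;V)}\le N(\alpha,q)\int_I\int_I\frac{\|v(t)-v(s)\|_V^q}{|t-s|^{1+\alpha q}}\,\rd s\,\rd t ,
$$
where $[\,\cdot\,]$ is the H\"older seminorm.
\end{enumerate}

Two routine tools will be used repeatedly. First, let $p,q\in[2,\infty)$. Suppose that $\|K_tf(s)\|_p$, respectively $\|K_tg(s)\|_p$, is at most $k(t)y(s)$, where $k$ is deterministic. Young's inequality in time and (F4) give
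\begin{equation}\label{young}
\|K*f\|_{p,q}\le\|k\|_{L_1}\|y\|_{L_q(\Omega\times(0,T))},\qquad
\|K\diamond g\|_{p,q}\le N\|k\|_{L_2}\|y\|_{L_q(\Omega\times(0,T))} .
\end{equation}

Second, suppose that $u_0,u,f,g$ are $q$-integrable with values in $H_p^{\phi,s}$ (in $H_p^{\phi,s}(\ell_2)$ for $g$) for some $s\in\bR$. Duhamel's principle says that on $[0,\tau]$
\begin{equation}\label{duhamel}
\rd u=(-Au+f)\,\rd t+g^k\rd w^k_t,\ \ u(0)=u_0
\quad\Longleftrightarrow\quad u=Pu_0+P*f+P\diamond g .
\end{equation}
Indeed, the process on the right solves the equation by the stochastic Fubini theorem. The difference $v$ of two solutions satisfies $v'=-Av$ pathwise, so $l\mapsto P_{t-l}v(l)$ is constant and $v=0$. The same holds with $(-\phi(\Delta),Q)$ in place of $(A,P)$. We always take the version of $u$ that is continuous in $H_p^{\phi,s-2}$, the space in which the equation holds.

\subsection{The damped semigroup}

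\begin{lem}\label{lem:semi}
Let $t>0$.
\begin{enumerate}[(i)]
\item For $1<p<\infty$ and $0\le\theta\le1$,
$$
\|A^\theta P_t\|_{p\to p}\le Nt^{-\theta}\re^{-\mu t/2},\qquad\|(1-P_t)A^{-\theta}\|_{p\to p}\le Nt^\theta .
$$
\item For $1\le p\le\infty$,
$$
\|\nabla P_t\|_{p\to p}\le Nt^{-\frac1{2\delta}}\re^{-\mu t/2},\qquad\|P_t\|_{p\to\infty}\le Nt^{-\frac d{2\delta p}}\re^{-\mu t/2}.
$$
\item For $1<p<\infty$, $\frac d{\delta p}<s<1$ and $y\in\bR^d\setminus\{0\}$,
\begin{align*}
\|h\|_\infty&\le N\mu^{-\frac s2+\frac d{2\delta p}}\|A^{s/2}h\|_p,\\
\|h(\cdot+y)-h\|_\infty&\le N\phi(|y|^{-2})^{-s/2}|y|^{-d/p}\|A^{s/2}h\|_p .
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ By (F2), $\|AP_t\|_{p\to p}\le(\mu+N/t)\re^{-\mu t}\le Nt^{-1}\re^{-\mu t/2}$. The moment inequality gives the first bound. The second is trivial for $\theta=0$. For $\theta>0$ it follows from $(1-P_t)A^{-\theta}=\int_0^tA^{1-\theta}P_l\,\rd l$.

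$(ii)$ and $(iii)$. If $w\ge0$ is nondecreasing, then $w(1/v)\le N\int_{1/v}^\infty\re^{-\lambda v}w(\lambda)\,\rd\lambda/\lambda$. So for $\psi$ as in \eqref{mixture},
\begin{equation}\label{transfer}
\int w(1/v)\,\rho(\rd v)\le N\int_0^\infty\psi(\lambda)w(\lambda)\,\frac{\rd\lambda}\lambda .
\end{equation}
Let $D_yh:=h(\cdot+y)-h$. The norms $\|\nabla\re^{v\Delta}\|_{p\to p}$, $\|\re^{v\Delta}\|_{p\to\infty}$ and $\|D_y\re^{v\Delta}\|_{p\to\infty}$ are at most $Nw(1/v)$, where respectively
$$
w(\lambda)=\lambda^{1/2},\qquad w(\lambda)=\lambda^{\frac d{2p}},\qquad w(\lambda)=\lambda^{\frac d{2p}}\big(1\wedge|y|\lambda^{1/2}\big).
$$
The corresponding norms of $M_\psi$ are thus bounded by the right side of \eqref{transfer}.

Take $\psi=\re^{-t(\mu+\phi)}$ and use \eqref{symbol}. This gives $(ii)$, except for the second bound with $p=\infty$, which is trivial. Take $\psi=(\mu+\phi)^{-s/2}$ and use \eqref{symbol} again. This gives the first bound in $(iii)$.

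For the last bound, substitute $\lambda=l|y|^{-2}$. Concavity for $l\le1$ and Assumption \ref{ass:phi} for $l\ge1$ give $\phi(l|y|^{-2})\ge c\,\phi(|y|^{-2})(l\wedge l^\delta)$. Hence
$$
\|D_yA^{-s/2}\|_{p\to\infty}\le N\phi(|y|^{-2})^{-s/2}|y|^{-d/p}\int_0^\infty(l\wedge l^\delta)^{-s/2}\,l^{\frac d{2p}}(1\wedge l^{1/2})\,\frac{\rd l}l .
$$
The integral converges at $0$ because $s<1$, and at $\infty$ because $\delta s>d/p$.
\end{proof}

\subsection{Estimates for the linear equation}

\begin{lem}\label{lem:noise}
Let $p\in[2,\infty)$, $\sigma\in L_p$, and let $\psi$ be as in \eqref{mixture}. Then
$$
\|M_\psi(\sigma\bpi)\|_p^2\le\|\sigma\|_p^2\int\psi(|z|^2)^2\,\nu(\rd z).
$$
\end{lem}

\begin{proof}
Suppose first that $\sigma\in\cS$ and that $\rho$ has compact support in $(0,\infty)$. Then the kernel $K$ of $M_\psi$ is a nonnegative Schwartz function. By \eqref{parseval} with $h=K(x-\cdot)\sigma$,
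$$
|M_\psi(\sigma\bpi)(x)|_{\ell_2}^2=\iint K(y')K(y'+y)\,\sigma(x-y')\,\sigma(x-y'-y)\,\rd y'\,\pi(\rd y).
$$
Take the $L_{p/2}$-norm in $x$. By the inequalities of Minkowski and H\"older, it is at most
$$
\|\sigma\|_p^2\int K*\tilde K\,\rd\pi=\|\sigma\|_p^2\int|\hat K|^2\,\rd\nu .
$$
In general, restrict $\rho$ to $[1/j,j]$, which decreases $\psi$, and approximate $\sigma$ in $L_p$ by Schwartz functions. Each component converges in $L_p$, since $\pi^k$ is bounded. Fatou's lemma finishes the proof.
\end{proof}

Put $\bpi_j:=(\pi^1,\dots,\pi^j,0,0,\dots)$.

\begin{lem}\label{lem:linear}
Let $p,q\in[2,\infty)$ and $0<\gamma\le\eta<1$, and assume \eqref{dalang}. Let $\sigma$, $f$ and the vector field $G$ belong to $\bL_{p,q}(\tau)$, with $G=0$ if $\delta(2-\gamma)\le1$. Then
\begin{align}
\|A^{\frac{\gamma-1}2}(\sigma\bpi)\|_{p,q}+\|A^{\frac\gamma2}P\diamond(\sigma\bpi)\|_{p,q}&\le N\|\sigma\|_{p,q},\label{lin:s}\\
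\|A^{\frac\gamma2-1}(f+\dv G)\|_{p,q}+\|A^{\frac\gamma2}P*(f+\dv G)\|_{p,q}&\le N\big(\|f\|_{p,q}+\|G\|_{p,q}\big).\label{lin:d}
\end{align}
Estimate \eqref{lin:s} holds with the same $N$ for $\bpi_j$, and $P\diamond(\sigma\bpi_j)\to P\diamond(\sigma\bpi)$ in $\bL_{p,q}(\tau)$.
\end{lem}

\begin{proof}
By \eqref{symbol} and \eqref{dalang}, the integral $I:=\int(\mu+\phi(|z|^2))^{\gamma-1}\nu(\rd z)$ is bounded uniformly in $\mu$. Lemma \ref{lem:noise} then bounds the first term of \eqref{lin:s}. Write $P_t=P_{t/2}P_{t/2}$. Lemmas \ref{lem:semi}-$(i)$ and \ref{lem:noise} give
$$
\|A^{\gamma/2}P_t(\sigma(s)\bpi)\|_p\le k(t)\|\sigma(s)\|_p,\qquad k(t)^2:=Nt^{-\gamma}\int\re^{-t(\mu+\phi(|z|^2))}\nu(\rd z).
$$
By Tonelli's theorem, $\int_0^\infty k(t)^2\,\rd t=N\Gamma(1-\gamma)I$. So \eqref{young} bounds the second term. Deleting components only decreases $\ell_2$-norms. This gives the estimate for $\bpi_j$, and the convergence follows from (F4) by dominated convergence.

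Similarly, Lemma \ref{lem:semi} gives
$$
\|A^{\gamma/2}P_t(f+\dv G)(s)\|_p\le N\re^{-t/2}\Big(t^{-\frac\gamma2}\|f(s)\|_p+t^{-\frac\gamma2-\frac1{2\delta}}\|G(s)\|_p\Big).
$$
The inequality $\frac\gamma2+\frac1{2\delta}<1$ is the same as $\delta(2-\gamma)>1$, so the right side is integrable in $t$. Now \eqref{lin:d} follows from $A^{-1}=\int_0^\infty P_t\,\rd t$ and \eqref{young}.
\end{proof}

\subsection{Properties of the solution spaces}

\begin{lem}\label{lem:time}
Let $p,q\in(2,\infty)$ and $\frac1q<\alpha<\beta\le\frac12$. Let $u\in\cH^{\phi,\gamma}_{p,q}(\tau)$, and write its differential as $\rd u=(-Au+f)\,\rd t+g^k\rd w^k_t$. Then
$$
\bE\,[A^{\frac\gamma2-\beta}u]^q_{C^{\alpha-1/q}([0,\tau];L_p)}\le NX^q,\qquad
X:=\|A^{\frac\gamma2}u\|_{p,q}+\|A^{\frac\gamma2-1}f\|_{p,q}+\|A^{\frac{\gamma-1}2}g\|_{p,q}.
$$
\end{lem}

\begin{proof}
Put $v:=A^{\gamma/2-\beta}u$, and let $l>0$. By \eqref{duhamel}, on the event $\{t+l\le\tau\}$,
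\begin{align*}
v(t+l)-v(t)&=(P_l-1)A^{-\beta}\big(A^{\frac\gamma2}u(t)\big)+\int_t^{t+l}A^{1-\beta}P_{t+l-s}\big(A^{\frac\gamma2-1}f(s)\big)\,\rd s\\
&\quad+\int_t^{t+l}A^{\frac12-\beta}P_{t+l-s}\big(A^{\frac{\gamma-1}2}g^k(s)\big)\,\rd w^k_s .
\end{align*}
Apply Lemma \ref{lem:semi}-$(i)$ to all three terms. For the two integrals use \eqref{young}, with $k(s)=Ns^{\beta-1}1_{s<l}$ and $k(s)=Ns^{\beta-1/2}1_{s<l}$ respectively. Each term yields a factor $l^\beta$, so
$$
\bE\int_0^T1_{\{t+l\le\tau\}}\|v(t+l)-v(t)\|_p^q\,\rd t\le Nl^{\beta q}X^q .
$$
Integrate against $l^{-1-\alpha q}\,\rd l$ over $(0,T)$, and apply (F5) on $[0,\tau(\omega)]$. No change on a null set of times is needed, because $u$ is already continuous in $H_p^{\phi,\gamma-2}$.
\end{proof}

\begin{corollary}\label{cor:holder}
Let $p,q\in(2,\infty)$ and $\gamma\in(0,1)$ satisfy \eqref{pq}. Every $u\in\cH^{\phi,\gamma}_{p,q,loc}$ has almost surely continuous paths in $L_p\cap C_b(\bR^d)$ and satisfies conclusion $(ii)$ of Theorem \ref{main}.
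\end{corollary}

\begin{proof}
Admissible pairs $(\alpha,\beta)$ exist by \eqref{pq}. Given one, choose $\alpha<\alpha'<\beta'<\beta$ and put $s:=\gamma-2\beta'\in(\frac d{\delta p},1)$. Apply Lemma \ref{lem:time} with $\mu=1$ along a localizing sequence. Almost surely, $u\in C^{\alpha'-1/q}([0,T];H_p^{\phi,s})$ for every $T$.

By Lemma \ref{lem:semi}-$(iii)$, $u$ is bounded on $[0,T]\times\bR^d$ and satisfies \eqref{holder} with $(\alpha',\beta')$. Continuity follows, since $\varpi_{\beta'}(\ell)\le N\ell^{\delta s-d/p}$ for $\ell\le1$.

It remains to pass to $(\alpha,\beta)$. The time exponent can be lowered on a bounded interval. For $\ell\le1$ we have $\varpi_{\beta'}(\ell)\le\phi(1)^{\beta'-\beta}\varpi_\beta(\ell)$. For $\ell>1$, Assumption \ref{ass:phi} gives $\varpi_\beta(\ell)\ge c\,\ell^{\delta(\gamma-2\beta)-d/p}\ge c$, and the boundedness of $u$ suffices.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}\label{sec:proof}

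\begin{proof}[Proof that Theorem \ref{general} implies Theorem \ref{main}]
Take $\eta$ from Proposition \ref{prop:noise}. We have to check \eqref{new}. By \eqref{pq},
$$
\frac1p+\frac{\lsd}{p\vee q}\le\kappa\Big(\frac d{2\delta p}+\frac1q\Big)<\frac{\kappa\gamma}2 .
$$
Hence \eqref{old:sm} gives
$$
\lsm<\frac12\Big(1-\frac1r\Big)+\frac{\kappa\gamma}2=\frac{2\delta}d\cdot\frac{\eta-\gamma}2+\frac{\kappa\gamma}2\le\frac{\kappa\eta}2 .
$$
If $\vec b\not\equiv0$, then $1-\frac1{2\delta}-\frac\gamma2>0$ by Assumption \ref{ass:coeff}, and \eqref{old:b} gives
\[
\lbu<\frac{2\delta}d\Big(1-\frac1{2\delta}-\frac\gamma2\Big)+\frac{\kappa\gamma}2\le\kappa\Big(1-\frac1{2\delta}\Big).\qedhere
\]
\end{proof}

From now on we assume the hypotheses of Theorem \ref{general} and fix a nonnegative $u_0\in U^{\phi,\gamma}_{p,q}\cap L_1(\Omega\times\bR^d)$. For $m\in\bN$ put $\langle u\rangle_m:=(u\vee0)\wedge m$ and
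$$
f_m(u):=\zeta F(\langle u\rangle_m),\qquad G_m(u):=\vec b\,B(\langle u\rangle_m),\qquad\sigma_m(u):=\xi\varphi(\langle u\rangle_m).
$$
These functions are globally Lipschitz in $u$ and vanish for $u\le0$. With constants independent of $m$,
\begin{equation}\label{growth}
f_m(u)\le-c\langle u\rangle_m^{1+\lsd},\quad|G_m(u)|\le Nm^{\lbu}\langle u\rangle_m,\quad|\sigma_m(u)|\le Nm^{\lsm}\langle u\rangle_m .
\end{equation}

\begin{thm}\label{local}
\begin{enumerate}[(i)]
\item (Solvability) For each bounded stopping time $\tau$, the equation
\begin{equation}\label{trunc}
\rd u=\big(\phi(\Delta)u+f_m(u)+\dv G_m(u)\big)\rd t+\sigma_m(u)\pi^k\,\rd w^k_t,\qquad u(0)=u_0,
\end{equation}
has a unique solution in $\cH^{\phi,\gamma}_{p,q}(\tau)$. These solutions are thus restrictions of one process $u_m$ on $[0,\infty)$.
\item (Nonnegativity) Almost surely $u_m\ge0$.
\item (Mass bound) For $S,T>0$,
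$$
\bP\Big(\sup_{t\le T}\|u_m(t)\|_1>S\Big)\le\re^{2T}S^{-1}\,\bE\|u_0\|_1 .
$$
\item (Non-explosion) Let $\tau_m:=\inf\{t\ge0:\|u_m(t)\|_\infty\ge m\}$. For every $T$, we have $\bP(\tau_m\le T)\to0$ as $m\to\infty$.
\end{enumerate}
\end{thm}

The four parts are proved in Sections \ref{sec:exist}--\ref{sec:nonexp}. We first show how they give the result.

\begin{proof}[Proof of Theorem \ref{general}]
By Corollary \ref{cor:holder}, the $\tau_m$ are stopping times, and conclusion $(ii)$ follows from conclusion $(i)$.

\textbf{Step 1. Uniqueness.} Let $v$ be a nonnegative solution, with localizing sequence $(\rho_n)$. Put $\theta_m:=\inf\{t:\|v(t)\|_\infty\ge m\}$. Corollary \ref{cor:holder} gives $\theta_m\uparrow\infty$. Up to time $\theta_m\wedge\rho_n$ the process $v$ solves \eqref{trunc}, so it equals $u_m$ there. Hence $v(t)=\lim_mu_m(t)$ for all $t$, which determines $v$.

\textbf{Step 2. Existence.} Let $m'>m$. Up to time $\tau_m$, the process $u_m$ solves both \eqref{spde} and the equation truncated at $m'$. Hence $u_{m'}=u_m$ up to $\tau_m$, and $\tau_m\le\tau_{m'}$. By Theorem \ref{local}-$(iv)$, $\tau_m\uparrow\infty$ almost surely. Setting $u:=u_m$ on $[0,\tau_m\wedge m]$ defines a nonnegative solution in $\cH^{\phi,\gamma}_{p,q,loc}$.
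\end{proof}

Below we omit the index $m$ from $f_m$, $G_m$ and $\sigma_m$.

\subsection{Solvability of the truncated equation: Proof of Theorem \ref{local}-(i)}\label{sec:exist}
For $u\in\bL_{p,q}(\tau)$ define
$$
\Theta u:=Qu_0+Q*\big(f(u)+\dv G(u)\big)+Q\diamond\big(\sigma(u)\bpi\big).
$$
We have $\re^{-\mu t}(Q*f)=P*(\re^{-\mu t}f)$, and likewise for $\diamond$. So (F3), Lemma \ref{lem:linear} and \eqref{duhamel} show that $\Theta u\in\cH^{\phi,\gamma}_{p,q}(\tau)$. They also show that the solutions of \eqref{trunc} in this space are exactly the fixed points of $\Theta$.

Give $\bL_{p,q}(\tau)$ the equivalent norm $\|u\|_{(\mu)}:=\|\re^{-\mu t}u\|_{p,q}$. Lemma \ref{lem:linear} and the bound $\|A^{-\gamma/2}\|_{p\to p}\le\mu^{-\gamma/2}$ yield
$$
\|\Theta u-\Theta v\|_{(\mu)}\le N(m)\,\mu^{-\gamma/2}\|u-v\|_{(\mu)} .
$$
Thus $\Theta$ is a contraction when $\mu$ is large. \qed

\subsection{Nonnegativity: Proof of Theorem \ref{local}-(ii)}\label{sec:pos}
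\mbox{}

\textbf{Step 1. Approximation.} Let $\mathbf e_1,\dots,\mathbf e_d$ be the coordinate vectors and $a^\pm:=(\pm a)\vee0$. For a vector field $V\in L_p$ define $U_jV$ by
$$
(U_jV)^i(x):=\int_0^1\Big[(V^i)^+\big(x+\theta\mathbf e_i/j\big)-(V^i)^-\big(x-\theta\mathbf e_i/j\big)\Big]\rd\theta .
$$
The maps $U_j$ are Lipschitz on $L_p$, uniformly in $j$, and $U_jV\to V$ in $L_p$. Moreover
\begin{equation}\label{upwind}
\dv U_jV(x)=j\sum_{i=1}^d\Big[(V^i)^+\big(x+\mathbf e_i/j\big)+(V^i)^-\big(x-\mathbf e_i/j\big)-|V^i(x)|\Big].
\end{equation}
This function belongs to $L_p$ and is nonnegative wherever $V$ vanishes.

Take $\tau=T$. Define $\Theta_j$ like $\Theta$, with $U_jG(u)$ in place of $G(u)$ and $\bpi_j$ in place of $\bpi$. As in Section \ref{sec:exist}, one large $\mu$ makes every $\Theta_j$ a contraction with constant $1/2$. Its fixed point $v_j$ belongs to $\cH^{\phi,\gamma}_{p,q}(T)$, and these fixed points are consistent in $T$. By Lemma \ref{lem:linear} and dominated convergence,
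$$
\|v_j-u_m\|_{(\mu)}\le2\|\Theta_ju_m-\Theta u_m\|_{(\mu)}\to0\qquad(j\to\infty).
$$
Since $u_m$ is continuous, it suffices to show that each $v_j$ is nonnegative.

\textbf{Step 2. It\^o's formula.} The process $v=v_j$ has continuous paths in $L_p$ by Corollary \ref{cor:holder}. It satisfies
$$
\rd v=(\phi(\Delta)v+a)\,\rd t+g^k\rd w_t^k,\qquad a:=f(v)+\dv U_jG(v),\quad g:=\sigma(v)\bpi_j .
$$
By \eqref{upwind} and the boundedness of $\bpi_j$, we have $\|a\|_p+\|g\|_p\le N(j,m)\|v\|_p$ and
\begin{equation}\label{sign}
a\ge0\quad\text{and}\quad g=0\qquad\text{on }\{v\le0\}.
\end{equation}

Since $p>2$, the function $\Phi(h):=\|h^-\|_p^p$ is $C^2$ on $L_p$, with
$$
\Phi'(h)h_1=-p\int(h^-)^{p-1}h_1\,\rd x,\qquad\Phi''(h)(h_1,h_1)=p(p-1)\int(h^-)^{p-2}h_1^2\,\rd x .
$$
Jensen's inequality gives $\Phi(Q_th)\le\Phi(h)$. Differentiating at $t=0$, we get $\Phi'(h)\phi(\Delta)h\le0$ for $h\in H^{\phi,2}_p$.

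Let a subscript $\varepsilon$ denote application of $Q_\varepsilon$. Then $v_\varepsilon$ is an It\^o process in $L_p$ with values in $H_p^{\phi,2}$, and $\Phi(v_\varepsilon(0))=0$. It\^o's formula gives
$$
\Phi(v_\varepsilon(t))\le\int_0^t\Big[\Phi'(v_\varepsilon)a_\varepsilon+\frac12\Phi''(v_\varepsilon)(g^k_\varepsilon,g^k_\varepsilon)\Big]\rd s+\int_0^t\Phi'(v_\varepsilon)g^k_\varepsilon\,\rd w^k_s .
$$
As $\varepsilon\downarrow0$, the integrands converge pointwise and are bounded by $N(j,m)\sup_{s\le T}\|v(s)\|_p^p$, which is almost surely finite. So the integrals converge in probability, and the inequality holds with $\varepsilon=0$. By \eqref{sign}, $\Phi'(v)a\le0$ and the other two integrands vanish. Hence $\Phi(v(t))=0$. \qed

\subsection{The mass bound: Proof of Theorem \ref{local}-(iii)}\label{sec:mass}
Put
$$
\chi_j(x):=\exp\big(-\sqrt{1+|x|^2}/j\big),\qquad h_j:=(1-\phi(\Delta))^{-1}\chi_j .
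$$
Thus $h_j$ is the convolution of $\chi_j\in\cS$ with a probability density. It lies in $H^{\phi,s}_{p/(p-1)}$ for all $s$, so it can be paired with \eqref{trunc}. Furthermore
$$
0\le h_j\uparrow1,\qquad|\nabla h_j|\le h_j/j,\qquad\phi(\Delta)h_j=h_j-\chi_j\le h_j .
$$
Let $u=u_m$ and $Y_t:=(u(t),h_j)\ge0$. By \eqref{growth}, the drift of $Y$ satisfies
$$
(u,\phi(\Delta)h_j)+(f(u),h_j)-(G(u),\nabla h_j)\le\big(1+Nm^{\lbu}/j\big)Y\le2Y
$$
when $j$ is large. So $\re^{-2t}Y_t$ is a nonnegative continuous local supermartingale, and hence a supermartingale. The maximal inequality gives
$$
\bP\Big(\sup_{t\le T}Y_t>S\Big)\le\re^{2T}S^{-1}\bE\|u_0\|_1 .
$$
As $j\to\infty$, these events increase to $\{\sup_{t\le T}\|u(t)\|_1>S\}$. \qed

\subsection{Non-explosion: Proof of Theorem \ref{local}-(iv)}\label{sec:nonexp}
Fix $T$ and $S$, write $u=u_m$, and consider the event
$$
E_m:=\Big\{\|u_0\|_\infty\le S,\ \sup_{t\le T}\|u(t)\|_1\le S\Big\}.
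$$
By Corollary \ref{cor:holder}, $\|u_0\|_\infty<\infty$ almost surely. With part $(iii)$, this shows that $\sup_m\bP(E_m^c)\to0$ as $S\to\infty$. It is therefore enough to prove that
\begin{equation}\label{goal}
\lim_{m\to\infty}\bP\big(E_m\cap\{\tau_m\le T\}\big)=0 .
\end{equation}
Constants may now depend on $S$ and $T$, but not on $m$ or $\mu$. We take
$$
\mu:=\varepsilon m^\kappa,
$$
where $\varepsilon>0$ will be fixed in Step 1, and we consider only $m>S$ so large that $\mu\ge1$. Since $\phi(\Delta)u=-Au+\mu u$, Duhamel's principle gives
\begin{equation}\label{split}
u=Pu_0+\underbrace{P*\big(\mu u+f(u)\big)}_{I_1}+\underbrace{P*\dv G(u)}_{I_2}+\underbrace{P\diamond\big(\sigma(u)\bpi\big)}_{I_3}.
\end{equation}
We bound these terms on $E_m$ for $t\le\tau_m\wedge T$. There $0\le u\le m$ and $P_tu_0\le S$.

\textbf{Step 1. The reaction term.} Suppose first that $\kappa=\lsd$. Then
$$
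\mu u+f(u)\le u(\mu-cu^\kappa)\le\mu(\mu/c)^{1/\kappa}.
$$
The operators $P_s$ are positive and $\int_0^\infty\mu P_s1\,\rd s=1$. Hence $I_1\le(\mu/c)^{1/\kappa}=(\varepsilon/c)^{1/\kappa}m$.

Suppose instead that $\kappa=2\delta/d$. Since $d/\delta\ge1$, we have $\|u\|_{d/\delta}\le S^{\kappa/2}m^{1-\kappa/2}$. Discard $f(u)\le0$ and use Lemma \ref{lem:semi}-$(ii)$ with the exponent $d/\delta$:
$$
I_1\le N\mu\,m^{1-\kappa/2}\int_0^\infty s^{-1/2}\re^{-\mu s/2}\,\rd s\le N\mu^{1/2}m^{1-\kappa/2}=N\varepsilon^{1/2}m .
$$
In either case we can fix $\varepsilon$, independently of $m$, so that $I_1\le m/4$.

\textbf{Step 2. The advection term.} If $\vec b\equiv0$, then $I_2=0$. Otherwise $\delta>1/2$. Lemma \ref{lem:semi}-$(ii)$, \eqref{growth} and \eqref{new} give the deterministic bound
$$
|I_2|\le Nm^{1+\lbu}\int_0^\infty s^{-\frac1{2\delta}}\re^{-\mu s/2}\,\rd s\le Nm^{1+\lbu}\mu^{-1+\frac1{2\delta}}=o(m).
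$$

\textbf{Step 3. The noise term.} Put
$$
\bar\sigma(t):=\sigma(u(t))1_{\{\|u(t)\|_1\le S\}},\qquad Z:=P\diamond(\bar\sigma\bpi).
$$
The process $\bar\sigma$ is predictable. By the locality of stochastic integrals, $Z=I_3$ on $[0,T]$, almost surely on $E_m$. By \eqref{new}, we can fix $n$ so large that
$$
\theta:=\frac\eta2-\frac3n-\frac d{2\delta n}>\frac{\lsm}\kappa .
$$
Then $n>6$. Since $\langle u\rangle_m^n\le m^{n-1}u$, \eqref{growth} gives $\|\bar\sigma\|_{n,n}\le Nm^{1+\lsm}$.

Apply Lemma \ref{lem:linear} with $(n,n,\eta)$ in place of $(p,q,\gamma)$. It shows that $Z\in\cH^{\phi,\eta}_{n,n}(T)$, with $\rd Z=-AZ\,\rd t+\bar\sigma\pi^k\rd w^k_t$ and $Z(0)=0$. It also shows that the quantity $X$ of Lemma \ref{lem:time} is at most $Nm^{1+\lsm}$. That lemma, with $\alpha=2/n$ and $\beta=3/n$, yields
$$
\bE\sup_{t\le T}\|A^{\frac\eta2-\frac3n}Z(t)\|_n\le Nm^{1+\lsm}.
$$
Since $\theta>0$, Lemma \ref{lem:semi}-$(iii)$ applies with $p=n$ and $s=\eta-6/n$. Therefore
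\begin{equation}\label{Z}
\bE\sup_{t\le T}\|Z(t)\|_\infty\le Nm^{1+\lsm}\mu^{-\theta}=o(m).
\end{equation}

\textbf{Step 4. Conclusion.} On $E_m\cap\{\tau_m\le T\}$, continuity and nonnegativity give $\sup_xu(\tau_m,x)=m$. So \eqref{split} implies
$$
m\le S+\frac m4+o(m)+\sup_{t\le T}\|Z(t)\|_\infty .
$$
For large $m$ this forces $\sup_{t\le T}\|Z(t)\|_\infty\ge m/2$. By \eqref{Z} and Markov's inequality, the probability of that event tends to zero. This proves \eqref{goal}. \qed

\end{document}
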